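\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Polynomial reconstruction of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cvetkovi\'c asked in 1973 whether the characteristic polynomial of a graph with $n\geq 3$ vertices is determined by the characteristic polynomials of its vertex-deleted subgraphs. The answer is known to be positive for trees and for unicyclic graphs. We prove that it is positive for every graph of maximum degree at most $3$ without $4$-cycles, and for every graph with fewer than $n-2+\sqrt{n}/50$ edges. It is also positive for every graph with a thread of length at least $4\sqrt{n}$, and for every split graph. In the first and last cases we give a polynomial-time algorithm. All four results rest on one inequality, which exhibits the largest eigenvalue of the graph as the largest zero of an explicit combination of the square roots of the given polynomials.
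\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph with vertex set $[n]$, adjacency matrix $A$ and characteristic polynomial $\phi^G(x)=\det(xI-A)$. The Ulam--Kelly conjecture predicts that, for $n\geq3$, the subgraphs $G\setminus i$ determine $G$. In 1973 Cvetkovi\'c raised the same question for spectra (see~\cite{GC}). We call the polynomials $\phi^{G\setminus i}$ the \emph{cards} of $G$, and their multiset its \emph{polynomial deck}.

\begin{question}[Polynomial reconstruction problem]\label{q:prp}
Does the polynomial deck of a graph $G$ with $n\geq 3$ vertices determine $\phi^G$?
\end{question}

We say that $G$ is \emph{polynomial reconstructible} if $\phi^H=\phi^G$ for every graph $H$ with the same polynomial deck. The cards add up to the derivative of $\phi^G$, so only the constant coefficient is in doubt.

With more data the answer is positive. Tutte~\cite{Tutte} recovered $\phi^G$ from the graphs $G\setminus i$, and Hagos~\cite{Hagos} recovered it from the cards of $G$ paired with those of its complement. Spier~\cite{Spier} turned the latter result into an efficient algorithm. He also showed that the polynomial deck alone determines $\phi^G$ modulo $2$, and modulo $4$ when $n$ is even.

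The classes for which Question~\ref{q:prp} itself has been answered are quite restricted. They include regular graphs, trees~\cite{CL}, unicyclic graphs~\cite{SS}, connected graphs whose vertex-deleted subgraphs have no eigenvalue below $-2$~\cite{Simic}, graphs with sufficiently many vertices of degree $1$~\cite{Sciriha}, and some disconnected graphs~\cite{SF}; see the survey~\cite{survey}. Spier~\cite{Spier} added the graphs without $4$-cycles whose walk matrix has rank at most $2$. Our first result needs no condition on the walk matrix when the maximum degree is at most $3$, and it allows some $4$-cycles.

\begin{theorem}\label{thm:subcubic}
Let $G$ be a graph with $n\geq3$ vertices and maximum degree at most $3$. Assume that no vertex on a $4$-cycle has a neighbour of degree $1$ or two neighbours of degree $2$. Then $G$ is polynomial reconstructible. Moreover, from the polynomial deck one can check these hypotheses and compute $\phi^G$ in polynomial time.
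\end{theorem}

In particular, Question~\ref{q:prp} has a positive answer for all graphs of maximum degree at most $3$ without $4$-cycles. Graphs of maximum degree $3$ are the ones that arise in H\"uckel theory, and Theorem~\ref{thm:subcubic} applies, for instance, to all benzenoids and all phenylenes.

Our second result goes beyond trees and unicyclic graphs, with no restriction on the degrees.

\begin{theorem}\label{thm:few}
Every graph with $n\geq 3$ vertices and fewer than $n-2+\sqrt{n}/50$ edges is polynomial reconstructible.
\end{theorem}

Thus, for each $k$, at most finitely many graphs of cyclomatic number $k$ can fail to be polynomial reconstructible. We are not aware of an earlier proof of this even for $k=2$.

Theorem~\ref{thm:few} is derived from a result that places no bound on the number of edges. A \emph{thread} is a path whose interior vertices have degree $2$ and whose ends do not. We allow the two ends to coincide, in which case the thread is \emph{closed}. Its \emph{length} is its number of edges.

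\begin{theorem}\label{thm:threads}
A graph $G$ with $n$ vertices is polynomial reconstructible in each of the following cases.
\begin{enumerate}
\item[(a)] For some $L\geq16$, it has a thread of length $L$ but no thread whose length lies in $[L-8,L-1]$.
\item[(b)] It has a thread of length at least $4\sqrt n$.
\end{enumerate}
\end{theorem}

For example, take any graph of minimum degree at least $3$ and any nonempty set of its edges, and subdivide each of these edges at least $15$ times. By (a), the result is polynomial reconstructible.

The method also applies to some dense graphs. Recall that a graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\begin{theorem}\label{thm:split}
Every split graph with $n\geq 3$ vertices is polynomial reconstructible, and its characteristic polynomial can be computed from its polynomial deck in polynomial time.
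\end{theorem}

All of these results are proved by recovering the largest eigenvalue $\lambda$ of $G$, which fixes the missing coefficient. It is classical that the numbers $\phi^{G\setminus i}(\lambda)$ are proportional to the squared entries of the Perron vector~\cite{CRS}. Hence the vector $(\sqrt{\phi^{G\setminus i}(x)})_{i\in[n]}$ satisfies the eigenvalue equation at $x=\lambda$. The new observation is that, for every $x>\lambda$, it violates this equation in a fixed direction at each vertex of degree at most $2$ and at each simplicial vertex. It then suffices to find a nonnegative combination of the corresponding rows of $A$ that can be read from the deck. Square roots of walk generating functions were used for a different purpose in~\cite{Hagos,Spier}.

The positivity of the Perron vector is essential here. The balanced and the unbalanced signed cycle have the same polynomial deck and different characteristic polynomials (see~\cite{survey,Spier}), so Theorem~\ref{thm:subcubic} is false for signed graphs. We do not settle Question~\ref{q:prp} in general, and we make no claim of efficiency for Theorems~\ref{thm:few} and~\ref{thm:threads}.

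Section~\ref{sec:largest} contains the inequality and a general reconstruction theorem, from which we deduce Theorems~\ref{thm:subcubic} and~\ref{thm:split}. Section~\ref{sec:pairs} restricts the vertices of degree $1$ in a counterexample. Theorems~\ref{thm:threads} and~\ref{thm:few} are proved in Section~\ref{sec:threads}. Section~\ref{sec:questions} discusses the limits of the method.

\section{Reconstruction of the largest eigenvalue}\label{sec:largest}

Throughout, $n\geq3$. We write $d_i$ for the degree of the vertex $i$, $e_i$ for the $i$-th standard basis vector, and $\lambda=\lambda(G)$ for the largest eigenvalue of $A$. We use two standard identities~\cite{Godsil}:
\begin{equation}\label{eq:derivative}
\partial_x\phi^G(x)=\sum_{i\in[n]}\phi^{G\setminus i}(x),
\end{equation}
\begin{equation}\label{eq:closed}
\frac{\phi^{G\setminus i}}{\phi^G}(x)=e_i^T(xI-A)^{-1}e_i=\sum_{k\geq0}\frac{(A^k)_{ii}}{x^{k+1}}.
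\end{equation}
By Equation~\eqref{eq:derivative}, the deck gives $\phi^G(x)-\phi^G(0)$. Changing the constant coefficient of $\phi^G$ changes the left side of Equation~\eqref{eq:closed} by $O(x^{-n-1})$. Therefore the deck gives, in polynomial time,
\begin{equation}\label{eq:known}
(A^k)_{ii}\qquad\text{for all } i\in[n] \text{ and } 0\leq k\leq n-1 .
\end{equation}
In particular it gives the degrees. Graphs with at most $4$ vertices are determined by their degree sequences, so they are polynomial reconstructible. For $n\geq5$ the deck also gives
\begin{equation}\label{eq:four}
(A^4)_{ii}=d_i^2+\sum_{j\sim i}(d_j-1)+2q_i,
\end{equation}
where $q_i$ is the number of $4$-cycles through $i$.

Call a vertex \emph{admissible} if it has degree at most $2$ or its neighbours are pairwise adjacent. The next lemma is the key to the paper.

\begin{lemma}\label{lem:key}
Let $x>\lambda$, and put $R=(xI-A)^{-1}$ and $r_j=\sqrt{R_{jj}}$ for $j\in[n]$. Then every admissible vertex $i$ satisfies
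\[
xr_i-\sum_{j\sim i}r_j\ \geq\ \frac{(x-\lambda)^{3/2}}{8x}\ >\ 0 .
\]
\end{lemma}

\begin{proof}
Put $\delta=x-\lambda$. The matrix $R=\sum_{k\geq0}A^k/x^{k+1}$ is entrywise nonnegative, and its eigenvalues lie in $[1/(2x),1/\delta]$. In particular $r_j^2\leq1/\delta$. For $j\neq k$ put $D_{jk}=r_jr_k-R_{jk}$. The vector $w=r_ke_j-r_je_k$ satisfies $w^TRw=2r_jr_kD_{jk}$ and $\|w\|^2\geq2r_jr_k$, so
\begin{equation}\label{eq:Dlower}
D_{jk}\geq\frac1{2x}.
\end{equation}

Let $N$ be the set of neighbours of $i$ and $d=|N|$. The identity $x^2R=xI+A+ARA$ gives $x^2r_i^2=x+\sum_{j,k\in N}R_{jk}$. Hence
\[
E:=x^2r_i^2-\Big(\sum_{j\in N}r_j\Big)^2=x-\sum_{\substack{j,k\in N\\ j\neq k}}D_{jk},
\]
where the last sum is over ordered pairs. We claim that $E\geq\delta/4$. This is clear if $d\leq1$, since then $E=x$.

Let $d\geq2$. Write $R_N$ for the principal submatrix of $R$ on $N$, and put $S=(R_N)^{-1}$ and $U=[n]\setminus N$. By the Schur complement formula,
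\[
S=xI-A_{N}-A_{N,U}(xI-A_U)^{-1}A_{U,N}.
\]
The matrix $(xI-A_U)^{-1}$ is entrywise nonnegative, and its diagonal entries are at least $1/x$. The vertex $i$ lies in $U$ and is adjacent to all of $N$. Therefore
\begin{equation}\label{eq:schur}
-S_{jk}\geq A_{jk}+\frac1x\qquad\text{for distinct } j,k\in N .
\end{equation}

Assume that $N=\{j,k\}$. Inverting the $2\times2$ matrix $R_N$ gives
\[
-S_{jk}=\frac{R_{jk}}{D_{jk}\,(r_jr_k+R_{jk})}.
\]
By~\eqref{eq:schur}, we get $D_{jk}\leq xR_{jk}/(r_jr_k+R_{jk})$. Using~\eqref{eq:Dlower} and $R_{jk}\leq r_jr_k\leq 1/\delta$, we obtain
\[
E=x-2D_{jk}\geq\frac{xD_{jk}}{r_jr_k+R_{jk}}\geq\frac\delta4 .
\]

Assume now that $N$ is a clique. Since $S$ is positive definite and $\operatorname{tr}(SR_N)=d$, Inequality~\eqref{eq:schur} gives
\[
0\leq\sum_{j,k\in N}S_{jk}r_jr_k=d+\sum_{j\neq k}S_{jk}D_{jk}\leq d-\Big(1+\frac1x\Big)\sum_{j\neq k}D_{jk}.
\]
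Thus $E\geq x(x+1-d)/(x+1)$. As $G$ contains a clique on $d+1$ vertices, we have $x>\lambda\geq d$, and so $E\geq\delta/2$. This proves the claim.

Since $E>0$, we have $\sum_{j\in N}r_j<xr_i$. Therefore
\[
xr_i-\sum_{j\in N}r_j\geq\frac{E}{2xr_i}\geq\frac{\delta^{3/2}}{8x}.\qedhere
\]
\end{proof}

The lemma has a geometric reading, which we will not use. Let $G$ be connected with Perron vector $u$, and give each edge $jk$ the conductance $u_ju_k$. As $x$ decreases to $\lambda$, the quantity $r_i(xr_i-\sum_{j\sim i}r_j)$ tends to the resistance curvature at $i$ defined by Devriendt and Lambiotte~\cite{DL}. The trace computation above is an analogue of Foster's theorem on effective resistances.

We can now state the main result of this section. Let $\lambda_*$ be the largest zero of any card. By interlacing, $\lambda_*\leq\lambda$.

\begin{theorem}\label{thm:general}
Let $y\in\mathbb R^n$ be a nonzero nonnegative vector supported on admissible vertices of $G$. Then $\lambda$ is the largest zero of the function
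\[
g(x)=\sum_{j\in[n]}\big(xy_j-(Ay)_j\big)\sqrt{\phi^{G\setminus j}(x)},\qquad x\geq\lambda_* .
\]
\end{theorem}

\begin{proof}
Let $v(x)$ be the vector with entries $\sqrt{\phi^{G\setminus j}(x)}$. Since $A$ is symmetric, $g(x)=y^T(xI-A)v(x)$.

If $\lambda$ is a repeated eigenvalue, then $v(\lambda)=0$ by interlacing. Otherwise, let $u$ be a nonnegative unit eigenvector for $\lambda$. Taking residues in Equation~\eqref{eq:closed} gives $\phi^{G\setminus j}(\lambda)=\partial_x\phi^G(\lambda)\,u_j^2$, so $v(\lambda)$ is a multiple of $u$. In both cases $g(\lambda)=0$.

For $x>\lambda$, Equation~\eqref{eq:closed} gives $v_j(x)=\sqrt{\phi^G(x)}\,r_j$, and $\phi^G(x)\geq(x-\lambda)^n$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:glower}
g(x)\geq\frac{(x-\lambda)^{(n+3)/2}}{8x}\sum_{i\in[n]}y_i>0.\qedhere
\end{equation}
\end{proof}

The function $g$ depends only on the cards, on $y$ and on $Ay$. As $\phi^G(\lambda)=0$, these data determine $\phi^G$.

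\begin{corollary}\label{cor:criterion}
Let $G$ and $H$ be graphs on $[n]$, with adjacency matrices $A$ and $B$, such that $\phi^{G\setminus i}=\phi^{H\setminus i}$ for all $i$. Assume that $Ay=By$ for some nonzero nonnegative vector $y$ supported on vertices that are admissible in both graphs. Then $\phi^G=\phi^H$.
\end{corollary}

The lower bound~\eqref{eq:glower} also makes the reconstruction efficient.

\begin{proposition}\label{prop:efficient}
Let $y$ be as in Theorem~\ref{thm:general}, with entries in $\{0,1,2,3\}$. From the cards, $y$ and $Ay$, one can compute $\phi^G$ in time polynomial in $n$.
\end{proposition}

\begin{proof}
Put $\delta=(2n)^{-2n}$. We know $\psi=\phi^G-\phi^G(0)$, and $\phi^G(0)$ is the integer $-\psi(\lambda)$. Since $|\partial_x\psi|\leq(2n)^n$ on $[-1,n+1]$, it suffices to find $\lambda$ with error at most $3\delta$. Put $\eta=\delta^n/(8n)$. By~\eqref{eq:glower}, we have $g\geq\eta$ on $[\lambda+\delta,n]$.

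We use the fact that the real zeros of a rational polynomial can be isolated and approximated in polynomial time~\cite{BPR}. Compute a rational $a\in[\lambda_*+\delta,\lambda_*+2\delta]$. Divide $[a,n]$ at the points $a+(2^k-1)\delta$, $k\geq1$. This gives $O(n\log n)$ intervals, and the length of each is at most its distance from $\lambda_*$.

Consider one such interval, with midpoint $x_0$ and length $h$. The function $g$ is holomorphic in the disc $|z-x_0|<3h/2$, where it is bounded by $n^{O(n)}$. By Cauchy's estimates, a Taylor polynomial of degree $O(n^2\log n)$ approximates $g$ on the interval with error at most $\eta/6$. The Taylor coefficients of $\sqrt{\phi^{G\setminus j}}$ at $x_0$ are $\sqrt{\phi^{G\setminus j}(x_0)}$ times rational numbers of polynomial size, given by the binomial series. So we can compute, for each interval, a rational polynomial $\tilde g$ with $|g-\tilde g|\leq\eta/3$ there.

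Let $\xi$ be the largest point of $[a,n]$ at which one of these polynomials, on its own interval, is at most $\eta/2$. Put $\xi=a$ if there is no such point. No point of $[\lambda+\delta,n]$ qualifies, while $\lambda$ qualifies if $\lambda\geq a$. If $\lambda<a$, then $a\leq\lambda+2\delta$. In all cases $\lambda\leq\xi\leq\lambda+2\delta$, and it remains to approximate $\xi$ within $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
We may assume that $n\geq5$. The deck gives the degrees, so it tells us whether they are all at most $3$. Assume that they are, and put $y_i=3-d_i$ and $s=Ay$. The vector $y$ is nonnegative and supported on vertices of degree at most $2$. The hypothesis on $4$-cycles says that, for every $i$, either $q_i=0$ or $s_i\leq1$.

By Equation~\eqref{eq:four}, the deck gives the numbers
\[
c_i:=(A^4)_{ii}-d_i^2-2d_i=2q_i-s_i .
\]
It also gives $\sum_is_i=\sum_id_iy_i$, and hence $\sum_iq_i$. Put $q_i^0=\max\{0,\lceil c_i/2\rceil\}$. Since $\lceil c_i/2\rceil=q_i-\lfloor s_i/2\rfloor$, we have $q_i\geq q_i^0$, with equality if and only if $q_i=0$ or $s_i\leq1$. Therefore the hypothesis holds if and only if $\sum_iq_i=\sum_iq_i^0$, and this can be checked from the deck.

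When it holds, the deck gives $(Ay)_i=2q_i^0-c_i$ for every $i$. If $y=0$, then $G$ is cubic and $\lambda=3$, which determines $\phi^G$. Otherwise Proposition~\ref{prop:efficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We recognise the partition from the degrees, following Hammer and Simeone~\cite{HS}. Let $[n]=K\cup Y$ be any partition with $|K|=k$, and let $e(X)$ denote the number of edges inside $X$. Then
\[
\sum_{i\in K}d_i-\sum_{i\in Y}d_i=2e(K)-2e(Y)\leq k(k-1),
\]
with equality if and only if $K$ is a clique and $Y$ is independent. A split graph has such a partition with $Y\neq\emptyset$. For fixed $k$, the left side is largest when $K$ consists of $k$ vertices of largest degree. So we can find such a partition from the deck by trying every $k<n$, and it is valid for every graph with these degrees.

Let $y$ be the indicator vector of $Y$. The vertices of $Y$ are admissible. Moreover, $(Ay)_i=d_i-k+1$ for $i\in K$ and $(Ay)_i=0$ for $i\in Y$. Proposition~\ref{prop:efficient} completes the proof.
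\end{proof}

\section{Vertices of degree one in a counterexample}\label{sec:pairs}

A \emph{counterexample pair} is a pair $(G,H)$ of graphs on $[n]$ such that $\phi^{G\setminus i}=\phi^{H\setminus i}$ for all $i$ and $\phi^G\neq\phi^H$. Every graph that is not polynomial reconstructible belongs to such a pair. We denote the adjacency matrices by $A$ and $B$.

In a counterexample pair, $n\geq5$, and each vertex has the same degree in both graphs. The polynomials $\phi^G$ and $\phi^H$ differ by a nonzero constant, so they have no common zero. The definition is symmetric, so whatever we prove for $G$ also holds for $H$.

Parts (a) and (b) of the next lemma are well known~\cite{survey,SF}. We include the short proofs.

\begin{lemma}\label{lem:basic}
Let $(G,H)$ be a counterexample pair.
\begin{enumerate}
\item[(a)] No card has a repeated zero.
\item[(b)] Every component of $G$ has at least $n/2$ vertices.
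\item[(c)] No component of $G$ is a cycle.
\item[(d)] No two closed threads of $G$ have the same length.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By interlacing, a repeated zero of a card is a zero of both $\phi^G$ and $\phi^H$.

(b) Let $f$ be the characteristic polynomial of a component with fewer than $n/2$ vertices, and let $i$ be one of its vertices. Then $f(A)e_i=0$. As $f^2$ has degree at most $n-1$, it follows from~\eqref{eq:known} that $\|f(B)e_i\|^2=\|f(A)e_i\|^2=0$. So some zero of $f$ is an eigenvalue of $B$, a contradiction.

(c) Every cycle has a repeated eigenvalue. By (a), a component that is a cycle must therefore be all of $G$. But then both graphs are $2$-regular and have the eigenvalue $2$.

(d) Let $v_0,v_1,\dots,v_L=v_0$ be a closed thread. The vector equal to $\sin(2\pi t/L)$ at $v_t$, and to zero elsewhere, is an eigenvector of $A$ for $2\cos(2\pi/L)$. It is supported on the interior of the thread. A second closed thread of length $L$ would make this a repeated eigenvalue of $G\setminus v_0$, contrary to (a).
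\end{proof}

We call a vertex of degree $1$ a \emph{leaf}. The next proof starts from the usual expansion at a leaf, which is also the starting point of~\cite{Sciriha}.

\begin{lemma}\label{lem:leaf}
Let $(G,H)$ be a counterexample pair, let $i$ be a leaf, and let $j$ be its neighbour in $H$. Then $A$ and $B$ are invertible, and
\[
\|A^{-1}e_j\|^2=\frac{\phi^H(0)}{\phi^G(0)}\neq1 .
\]
In particular, $j$ is not adjacent to a leaf in $G$.
\end{lemma}

\begin{proof}
We have $\phi^H=x\phi^{H\setminus i}-\phi^{H\setminus\{i,j\}}$ and $\phi^{H\setminus j}=x\phi^{H\setminus\{i,j\}}$. So the card $\phi^{G\setminus j}=\phi^{H\setminus j}$ vanishes at $0$, and its derivative there is $-\phi^H(0)$. By Lemma~\ref{lem:basic}(a), $\phi^H(0)\neq0$. By symmetry, $\phi^G(0)\neq0$.

Differentiating the identity $e_j^T(xI-A)^{-1}e_j=\phi^{G\setminus j}(x)/\phi^G(x)$ at $x=0$ gives $-\|A^{-1}e_j\|^2=-\phi^H(0)/\phi^G(0)$. Finally, if $j$ were adjacent in $G$ to a leaf $i'$, then $A^{-1}e_j=e_{i'}$ would have norm $1$.
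\end{proof}

\begin{corollary}\label{cor:pendant}
In a counterexample pair, every thread that ends at a leaf has length at most $2$.
\end{corollary}

\begin{proof}
Otherwise one of the graphs, say $H$, has a vertex $j$ of degree $2$ whose neighbours have degrees $1$ and $2$. By Equation~\eqref{eq:four}, $(A^4)_{jj}=(B^4)_{jj}=5$. If both neighbours of $j$ in $G$ had degree at least $2$, the same equation would give $(A^4)_{jj}\geq6$. So $j$ is adjacent to a leaf in both graphs, contrary to Lemma~\ref{lem:leaf}.
\end{proof}

To bound the number of leaves, we show that short columns of an inverse adjacency matrix are rare. Recall that the cyclomatic number of a graph is its number of edges, minus its number of vertices, plus its number of components.

\begin{lemma}\label{lem:short}
Let $F$ be a graph with cyclomatic number $k$ and invertible adjacency matrix $M$. Then at most $20k$ vertices $v$ satisfy $\|M^{-1}e_v\|<1$.
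\end{lemma}

\begin{proof}
Call such a vertex \emph{short}. Let $v$ be short and $f=M^{-1}e_v$.

Assume first that $F$ has a leaf $a$, with neighbour $b$. Then $v\neq b$, because $M^{-1}e_b=e_a$. Also $v\neq a$, because $(Mf)_a=f_b$ and $|f_b|<1$. Hence $f_b=0$. The graph $F'=F\setminus\{a,b\}$ has an invertible adjacency matrix $M'$, and the restriction $f'$ of $f$ to $F'$ satisfies $M'f'=e_v$. Thus every short vertex of $F$ is a short vertex of $F'$. Deleting vertices does not increase the cyclomatic number, and the bound is trivial for the graph with no vertices. So by induction we may assume that $F$ has no leaves. It has no isolated vertices, since $M$ is invertible.

Suppose that $v$ is the middle vertex $v_0$ of a path $v_{-3},\dots,v_3$ of seven distinct vertices of degree $2$. The equation $Mf=e_v$, read at $v_0$ and at $v_{\pm2}$, gives $f_{v_1}+f_{v_{-1}}=1$ and $f_{v_{\pm3}}=-f_{v_{\pm1}}$. Then
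\[
\|f\|^2\geq2\big(f_{v_1}^2+f_{v_{-1}}^2\big)\geq1,
\]
a contradiction. So every short vertex either lies in a component that is a cycle of length at most $6$, or is within distance $3$ of a vertex of degree at least $3$.

A component that is a cycle has cyclomatic number $1$ and at most $6$ short vertices. In any other component, with cyclomatic number $k'$, we have $\sum_i(d_i-2)=2k'-2$. It therefore has at most $2k'$ vertices of degree at least $3$, with total degree at most $6k'$. So it has at most $2k'+3\cdot6k'=20k'$ short vertices. Summing over the components proves the lemma.
\end{proof}

\begin{proposition}\label{prop:leaves}
If the graphs of a counterexample pair have $m$ edges, then they have at most $20(m-n+2)$ leaves.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(b), both graphs have at most two components, so their cyclomatic numbers are at most $m-n+2$. In particular $m-n+2\geq0$, and we may assume that there is a leaf. By Lemma~\ref{lem:leaf}, the ratio $\phi^H(0)/\phi^G(0)$ is positive and different from $1$. After exchanging $G$ and $H$ if necessary, it is less than $1$. Then the neighbour $j$ in $H$ of any leaf satisfies $\|A^{-1}e_j\|<1$. Distinct leaves have distinct neighbours in $H$, because $B$ is invertible. Now apply Lemma~\ref{lem:short} to $G$.
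\end{proof}

\section{Long threads and few cycles}\label{sec:threads}

We will apply Corollary~\ref{cor:criterion} to the set of vertices that lie deep inside threads. The first step is to recognise depth from closed walks.

Let $F$ be one of the graphs of a counterexample pair, with adjacency matrix $M$. By Lemma~\ref{lem:basic}(c), its threads partition its edges. For a vertex $v$, let $\rho_F(v)$ be the distance from $v$ to the nearest vertex of degree different from $2$. Let $\sigma_F(v)$ be the largest integer $s\geq0$ such that
\[
(M^{2j})_{vv}=\binom{2j}{j}\qquad\text{for all } 0\leq j\leq s .
\]
These binomial coefficients count closed walks in the two-way infinite path. The next lemma shows in particular that $\sigma_F(v)$ is finite.

\begin{lemma}\label{lem:depth}
We have $\sigma_F(v)=\rho_F(v)$, except in the following two cases.
\begin{enumerate}
\item[(a)] If $v$ is the midpoint of a closed thread of even length, then $\sigma_F(v)=\rho_F(v)-1$.
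\item[(b)] If $v$ is an interior vertex of a thread that ends at a leaf, then $\sigma_F(v)\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\rho_F(v)$. If $a=0$, then $(M^2)_{vv}\neq2$ and $\sigma_F(v)=0$. So let $a\geq1$.

Assume that neither (a) nor (b) applies. Moving $a$ steps from $v$ in both directions gives a path $P$ with $2a+1$ distinct vertices. One end of $P$ has degree at least $3$, and the other has degree at least $2$. A closed walk from $v$ of length at most $2a$ uses only edges of $P$, so $\sigma_F(v)\geq a$. Exactly $\binom{2a+2}{a+1}-2$ closed walks of length $2a+2$ use only edges of $P$. At least three others go straight to an end of $P$, cross an edge not in $P$, and retrace their steps. Hence $\sigma_F(v)=a$.

In case (a), the thread is a cycle of length $2a$, and closed walks from $v$ of length at most $2a$ stay on it. Their number is $\binom{2j}{j}$ for length $2j<2a$, and $\binom{2a}{a}+2$ for length $2a$.

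In case (b), Corollary~\ref{cor:pendant} shows that $v$ is adjacent to a leaf $i$. Then $(M^{k+2})_{ii}=(M^k)_{vv}$ for all $k\geq0$. If $\sigma_F(v)\geq4$, the numbers $(M^{k})_{ii}$ for $k=0,2,\dots,10$ are $1,1,2,6,20,70$. For $f(x)=x^4-4x^2+2$, this gives
\[
\|f(M)e_i\|^2=20-8\cdot6+20\cdot2-16+4=0,
\]
while $e_i^TM^6f(M)e_i=70-4\cdot20+2\cdot6=2$. This is a contradiction.
\end{proof}

Let $t_L$ be the number of threads of $F$ of length $L$, let $o_a$ be the number of closed threads of length $2a$, and let $N_a$ be the number of vertices with $\sigma_F(v)=a$. Thus $o_a\leq t_{2a}$, and $o_a\leq1$ by Lemma~\ref{lem:basic}(d). For $a\geq4$, Lemma~\ref{lem:depth} and Corollary~\ref{cor:pendant} give
\[
N_a=2\sum_{L>2a}t_L+t_{2a}-o_a+o_{a+1},
\]
and consequently
\begin{equation}\label{eq:levels}
N_a-N_{a+1}=(t_{2a}-o_a)+2t_{2a+1}+t_{2a+2}+2o_{a+1}-o_{a+2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threads}]
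(a) Suppose that $(G,H)$ is a counterexample pair, and put $r=\lceil L/2\rceil-3$. Then $r\geq5$, the graph $G$ has no thread with length in $[2r-2,2r+4]$, and $n\geq L\geq2r+5$. By~\eqref{eq:known}, the numbers of closed walks at each vertex agree in $G$ and $H$ up to length $2r+4$. Hence, for every vertex $v$,
\begin{equation}\label{eq:same}
\min\{\sigma_G(v),r+2\}=\min\{\sigma_H(v),r+2\}.
\end{equation}
By Equation~\eqref{eq:levels}, we have $N_{r-1}=N_r=N_{r+1}$ in $G$. By Equation~\eqref{eq:same}, the same holds in $H$.

Apply Equation~\eqref{eq:levels} to $H$. For $a=r$ it gives $0\geq3o_{r+1}-o_{r+2}\geq3o_{r+1}-1$, so $o_{r+1}=0$. For $a=r-1$ it then expresses $0$ as a sum of nonnegative terms, which must all vanish. So both $G$ and $H$ have the following properties:
\begin{itemize}
\item every thread of length $2r-2$ is closed;
\item there is no thread of length $2r-1$ or $2r$;
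\item there is no closed thread of length $2r+2$.
\end{itemize}

Let $F$ be either graph, and let $Y=\{v:\sigma_F(v)\geq r\}$. By Equation~\eqref{eq:same}, this set is the same for both graphs. By Lemma~\ref{lem:depth} and the first two properties, every vertex with $\sigma_F(v)\geq r-1$ is interior to a thread $v_0,\dots,v_l$ with $l\geq2r+1$. By the third property, on such a thread
\[
\sigma_F(v_{r-1})=\sigma_F(v_{l-r+1})=r-1,\qquad\sigma_F(v_r)=\sigma_F(v_{l-r})=r .
\]
Moreover, $\sigma_F>r$ strictly between $v_r$ and $v_{l-r}$, and $\sigma_F<r-1$ on the rest of the thread. Therefore the number of neighbours of a vertex $v$ in $Y$ is
\[
\begin{cases}
0&\text{if }\sigma_F(v)<r-1,\\
1&\text{if }\sigma_F(v)\in\{r-1,r\},\\
2&\text{if }\sigma_F(v)>r.
\end{cases}
\]
By Equation~\eqref{eq:same}, the indicator vector $y$ of $Y$ satisfies $Ay=By$. The set $Y$ consists of vertices of degree $2$, and it is nonempty because $G$ has a thread of length $L$. Corollary~\ref{cor:criterion} now gives $\phi^G=\phi^H$, a contradiction.

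(b) Let $G$ have a thread of length $L\geq4\sqrt n$. As $L\leq n$, we have $n\geq16$ and $L\geq16$. Write $L=8J+b$ with $8\leq b\leq15$. If (a) does not apply, then $G$ has threads of lengths $L=L_0>L_1>\dots>L_J$ with $L_j\geq L-8j$. Their interiors are disjoint, so
\[
n\geq\sum_{j=0}^J(L-8j-1)=\frac{L^2+6L-(b-8)(b-2)}{16}>\frac{L^2}{16},
\]
where we used $(b-8)(b-2)\leq91<6L$. This contradicts $L\geq4\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $(G,H)$ be a counterexample pair with $m$ edges and $\ell$ leaves, and put $k=m-n+2$. We must show that $k\geq\sqrt n/50$.

By Proposition~\ref{prop:leaves}, $\ell\leq20k$. If $k=0$, then $G$ is a forest without leaves, so it has no edges, contrary to Lemma~\ref{lem:basic}(b). Thus $k\geq1$, and we may assume that $n\geq7$. By Lemma~\ref{lem:basic}(b) and Corollary~\ref{cor:pendant}, no component of $G$ is a path or a single vertex. So exactly $\ell$ threads end at a leaf, and each of them has its other end at a vertex of degree at least $3$. Let $T$ be the number of remaining threads. Counting the ends of threads,
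\[
2T+\ell=\sum_{d_i\geq3}d_i\leq3\sum_{d_i\geq3}(d_i-2)=3(2m-2n+\ell).
\]
Hence $T\leq3(m-n)+\ell\leq23k$.

By Theorem~\ref{thm:threads}(a), for each thread of length $L\geq16$ there is another with length in $[L-8,L-1]$. By Corollary~\ref{cor:pendant}, that thread does not end at a leaf. It follows by induction that the $j$-th shortest of the $T$ threads has length at most $8j+7$. Therefore
\[
m\leq2\ell+\sum_{j=1}^T(8j+7)=2\ell+4T^2+11T\leq2409k^2 .
\]
Since $n\leq m+1$, we conclude that $n\leq2500k^2$.
\end{proof}

\section{Limits of the method and questions}\label{sec:questions}

The vector $A\mathbf 1$ of degrees can always be read from the deck. If Lemma~\ref{lem:key} held at every vertex, the choice $y=\mathbf 1$ would therefore answer Question~\ref{q:prp}. However, the lemma already fails for degree $3$.

\begin{example}
Let $G$ be the star with centre $0$ and three leaves, so that $\lambda=\sqrt3$. For each leaf $j$,
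\[
r_0^2=\frac{x}{x^2-3},\qquad r_j^2=\frac{x^2-2}{x(x^2-3)} .
\]
Hence $x^2r_0^2-9r_j^2=(x^2-6)/x$, which is negative for $\sqrt3<x<\sqrt6$.
\end{example}

When there is a vertex of degree at most $2$, for instance when the average degree is less than $3$, a small amount of local information is all that is missing.

\begin{proposition}
If $G$ has a vertex of degree at most $2$, then $\phi^G$ can be computed in polynomial time from the polynomial deck, provided that each card $\phi^{G\setminus i}$ comes with the degree sequence of $G\setminus i$.
\end{proposition}

\begin{proof}
Let $y$ be the indicator vector of the vertices of degree at most $2$. Then $(Ay)_i$ is the number of vertices of degree at most $1$ in $G\setminus i$, minus the number of vertices other than $i$ that have degree at most $1$ in $G$. So $Ay$ is known, and Proposition~\ref{prop:efficient} applies.
\end{proof}

From the cards alone, we have not been able to separate the two unknown terms of Equation~\eqref{eq:four} in general. For example, a vertex of degree $3$ on one $4$-cycle, with neighbours of degrees $3,2,2$, has $15$ closed walks of length $4$. So does a vertex on no $4$-cycle with neighbours of degrees $3,3,3$. This kind of ambiguity is the only reason for the hypothesis on $4$-cycles in Theorem~\ref{thm:subcubic}.

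\begin{question}
Is every graph of maximum degree $3$ polynomial reconstructible?
\end{question}

The square root in Theorems~\ref{thm:few} and~\ref{thm:threads} has a similar origin. We need a gap among the lengths of the threads in order to identify their midpoints, and $n$ vertices are enough to realise all lengths up to about $\sqrt{2n}$.

\begin{question}
Is there a constant $\varepsilon>0$ such that every graph with $n\geq3$ vertices and at most $(1+\varepsilon)n$ edges is polynomial reconstructible?
\end{question}

\end{document}
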